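\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Db}{\overline D}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\HOM}{\mathcal Hom}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
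\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[$A_\infty$-algebras of vector bundles on elliptic curves]{$A_\infty$-algebras of arbitrary vector bundles on elliptic curves and series of Eisenstein-Kronecker type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary vector bundle $G$ on a complex elliptic curve we find all the products of a minimal cyclic $A_\infty$-structure on $\Ext^*(G,G)$. When $G$ is a sum of stable bundles this is the structure given by Hodge theory, and its constants are lattice sums of integrals over spaces of convex polygons. If only two slopes occur, they reduce to finite sums of Eisenstein-Kronecker numbers. We also prove that the Hodge-theoretic products extend to all stable sheaves in such a way that every autoequivalence of the derived category preserves them strictly.
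\end{abstract}

\maketitle

\section*{Introduction}

Let $\La\subset\C$ be a lattice of covolume $\pi A$. The {\it Eisenstein-Kronecker number} $e^*_{a,b}(z,w;\La)$, for $a\ge0$ and $b>0$, is the value at $s=b$ of the analytic continuation of
$$\sum_{\la\in\La\setminus\{-z\}}\frac{(\ov z+\ov\la)^{a+b}}{|z+\la|^{2s}}\exp\bigl((\la\ov w-w\ov\la)/A\bigr)$$
(see \cite[ch.\ VIII]{Weil}). Polishchuk \cite[Thm.\ A]{P-EK} showed that these numbers give the $A_\infty$-structure that Hodge theory puts on $\Ext^*(G,G)$, when $G$ is a direct sum of line bundles of degrees $0$ and $1$ on the elliptic curve $C=\C/\La$. Here we remove all the restrictions on $G$.

We rescale $\La$ so that $A=1$. Then the measure $dm(z)=\pi^{-1}d\operatorname{Re}z\,d\operatorname{Im}z$ has total mass $1$ on $C$. We identify a $(0,1)$-form with its coefficient of $d\ov z$, and write the Serre pairing as $\lan a,b\ran=\int_C\tr(ab)\,dm$. Morphisms are composed from right to left. (The opposite order, used in \cite{P-EK}, amounts to replacing all bundles by their duals.)

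Let $G$ be any vector bundle on $C$. By Atiyah's classification \cite{Atiyah}, we can write
$$G=\bigoplus_\mu G_\mu,\qquad G_\mu=(V_\mu,\ov\pa+N_\mu d\ov z),$$
where $V_\mu$ is polystable of slope $\mu$ and $N_\mu\in\End(V_\mu)$ is nilpotent. Set $N=\bigoplus N_\mu$, and let $\nabla$ be the sum of the projectively flat unitary connections on the $V_\mu$. If $N=0$, that is, if $G$ is a sum of stable bundles, we consider the $A_\infty$-structure on $\Ext^*(G,G)$ defined by the Green operator, as in \cite{P-EK}. For $N\neq0$ we add finitely many correction terms to the homotopy (see Sec.\ \ref{hpt-sec}).

We call the bundles $\HOM(G_\mu,G_{\mu'})$ {\it blocks}. Classes of degree $1$ are represented by sections $\eta$ of blocks such that $\nabla_z\eta=0$. For a block $H$, let $\tau^N_u:H_{z+u}\to H_z$ be the parallel transport of $\nabla+Nd\ov z$ along the straight segment. If $H$ has slope $\ka>0$, then $H^0(H)$ is spanned by the Poincar\'e series
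$$\theta^N_X(z)=\sum_{u\in p-z+\La}e^{-\ka|u|^2/2}\,\tau^N_uX,\qquad p\in C,\ X\in H_p.$$
We omit the superscript when $N=0$.

Let $a_0,\ldots,a_n$ be cyclically composable homogeneous classes lying in blocks of slopes $\ka_0,\ldots,\ka_n$. The number $\lan m_n(a_0,\ldots,a_{n-1}),a_n\ran$ can be nonzero only if exactly two of the $a_i$ have degree $0$. By the cyclic symmetry \eqref{cyc-eq}, we may assume that these are $a_0$ and $a_r$. Let $\Delta$ be the polytope
$$0=s_0\le s_1\le\ldots\le s_r=1\ge s_{r+1}\ge\ldots\ge s_n\ge0,\qquad \sum\ka_is_i=0,$$
and set
$$d_\Delta s=\delta\Bigl(\sum\ka_is_i\Bigr)\prod_{i\ne0,r}ds_i,\qquad S(s)=\frac12\sum\ka_is_i^2.$$
A point of $\Delta$ is a convex plane polygon of width $1$ whose sides have the slopes of the successive bundles. The $s_i$ are the abscissas of its vertices, and $S(s)$ is its area. Finally, we write $\sum^*_uf(u)$ for $\lim_{\eps\to0+}\sum_ue^{-\eps|u|^2}f(u)$.

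\begin{thmA}
Let $n\ge3$. Assume that $\ka_0,\ka_r>0$, $a_0=\theta^N_X$ and $a_r=\theta^N_Y$, where $X$ and $Y$ lie in the fibers over $p$ and $q$. Then
$$(-1)^{\binom n2+1}\lan m_n(a_0,\ldots,a_{n-1}),a_n\ran=
\sideset{}{^*}\sum_{u\in q-p+\La}\ov u^{\,n-2}\int_\Delta e^{-S(s)|u|^2}\tr(A_0A_1\cdots A_n)\,d_\Delta s+R,$$
where $A_0=X$, $A_r=\tau^N_uY$, and $A_i=\tau^N_{s_iu}\bigl(a_i(p+s_iu)\bigr)$ for $i\neq0,r$. If $\ka_0\ka_r=0$, the same formula holds with the series omitted. The term $R$ is the finite sum \eqref{R-eq}. It is zero when $G$ is a sum of stable bundles.
\end{thmA}

No transversality is assumed: slopes, and the bundles themselves, may be repeated. The terms of the series have Gaussian decay unless the polygon can collapse to a segment, that is, unless its upper and lower boundaries have a slope in common. When the polygons are parallelograms we recover the Eisenstein-Kronecker numbers, as follows.

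For a flat unitary bundle, we call the eigenvalues $\om$ of $\nabla_{\ov z}$ its {\it frequencies}. They form finitely many cosets of $\La$. We write $f=\sum f_\om$ for the Fourier expansion of a section. Let $V,V'$ be stable bundles of slope $\mu+\ka$, where $\ka>0$, and let $W,W'$ be stable bundles of slope $\mu$. Take
$$x\in\Hom(W,V),\quad \eta\in\Ext^1(V',W),\quad y\in\Hom(W',V'),\quad \eta'\in\Ext^1(V,W').$$
Let $\Omega$ be the set of frequencies of $\HOM(V',V)$, and let $w$ be a frequency of $\HOM(W',W)$. Choose a common multiple $M$ of the four ranks and set $\La'=\ka M\La\subset\La$. We denote by $\xi^a$ the class $\operatorname{id}\cdot d\ov z$ repeated $a$ times.

\begin{corB}
For $a,b,c,d\ge0$ and $n=a+b+c+d+3$ one has
$$\lan m_n(\xi^a,x,\xi^b,\eta,\xi^c,y,\xi^d),\eta'\ran=
\frac{(-1)^{\binom n2+1}(a+c)!}{a!\,b!\,c!\,d!\,\ka^{b+d}}\sum_{\om\in\Omega/\La'}\gamma(\om)\,e^*_{b+d,a+c+1}(\om,-\ka M^2w;\La'),$$
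where $\gamma(\om)=e^{|\om|^2/\ka}\lan(x\eta)_\om,y\eta'\ran$.
\end{corB}

Up to cyclic symmetry, these are all the higher products for a sum of stable bundles with two slopes. For $M=\ka=1$ the sum has one term, and the functional equation turns it into the Eisenstein-Kronecker number of \cite[Thm.\ A]{P-EK}.

Every object of $D^b(C)$ is carried by some autoequivalence to a sum of shifted vector bundles. Hence Theorem A provides a minimal model for the self-$\Ext$ algebra of every object. In general an autoequivalence respects a minimal model only up to higher homotopies. Our last result says that for the Hodge-theoretic model no homotopies are needed.

\begin{thmC}
Consider the graded category of all shifts of stable sheaves on $C$, including the sheaves $\mathcal O_p$. It has a unique minimal $A_\infty$-structure which is given by Hodge theory on shifts of bundles and satisfies
$$F\bigl(m_n(a_1,\ldots,a_n)\bigr)=m_n(Fa_1,\ldots,Fa_n)$$
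for all $n$ and all exact $\C$-linear autoequivalences $F$ of $D^b(C)$.
\end{thmC}

The Hodge-theoretic products were introduced in \cite{P-hi}, where their cyclic symmetry was proved and some triple products of line bundles of higher degree were computed. All products were found for $\mathcal O\oplus L$ with $\deg L=1$ in \cite{P-ell}, and for degrees $0$ and $1$ in \cite{P-EK}. The generic case $n=3$ of Corollary B corresponds to the elliptic solutions of the associative Yang-Baxter equation in \cite{P-AYBE}.

Polygons weighted by area come from mirror symmetry, which also suggests Theorem C. By \cite{PZ} and \cite{P-str}, the transversal products are homotopic to polygon counts in a symplectic torus. Kajiura \cite{Kaj} extended these counts to an explicit minimal cyclic model that includes non-transversal products. That model consists of $q$-series attached to a choice of mirror torus, and it is a different representative of the homotopy class. Theorem A evaluates the Hodge-theoretic products themselves, with no choice of a basis in $\La$.

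The proof of Theorem A rests on one observation. On a Poincar\'e series centered at $p$, the iterated Green operator acts by iterated integration in $\ov z$ starting from $\ov p$, as long as the slope stays positive (Lemma \ref{iter-lem}). This follows from the rotational symmetry of the universal cover. The same symmetry kills the higher components of the Fourier-Mukai transform, which gives Theorem C.

\section{Series for iterated Green operators}

\subsection{Basic facts on polystable bundles}\label{basic-sec}

A polystable bundle $H$ of slope $\ka$ has a canonical unitary connection whose components $D=\nabla_z$ and $\Db=\nabla_{\ov z}$ satisfy $[D,\Db]=\ka$, and conversely (see \cite{NS}). These connections are compatible with duals and tensor products.

For $p\in\C$, the pull-back of $H$ to $\C$ has a holomorphic trivialization {\it centered at $p$}, with fiber $H_p$ and metric $e^{-\ka|z-p|^2}$. In it $D=\pa_z-\ka(\ov z-\ov p)$, and the transport from $p$ to $z$ along the segment is multiplication by $e^{\ka|z-p|^2/2}$. For a section $f$ we set $(\tau_uf)(z)=\tau_u(f(z+u))$. Thus $\tau_u=\exp(uD+\ov u\Db)$, and
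\begin{equation}\label{heis-eq}
\tau_u\tau_v=e^{\ka(u\ov v-\ov uv)/2}\tau_{u+v},\qquad \tau_u(fg)=\tau_uf\cdot\tau_ug.
\end{equation}
Suppose that $H$ has slope $-\nu$ and that $B$ is a section on $C$ with $DB=0$. Then in the trivialization centered at $0$ we have
\begin{equation}\label{b-eq}
B=b(\ov z)e^{-\nu|z|^2},\qquad (\tau_uB)(0)=b(\ov u)e^{-\nu|u|^2/2},\qquad b(t)=O(e^{\nu|t|^2/2}),
\end{equation}
where $b$ is entire.

The adjoint of $\Db$ is $-D$, so $C^\infty(H)=\ker\Db\oplus\im D=\ker D\oplus\im\Db$. Let $Q$ be the operator which is zero on $\ker D$ and inverts $\Db:\im D\to\im\Db$. This is the Hodge homotopy, that is, $\ov\pa^*$ composed with the Green operator. We have $\ker D=0$ for $\ka>0$, and $\ker\Db=0$ for $\ka<0$. For $\ka=0$ both kernels consist of the parallel sections, and $Qf=\sum_{\om\neq0}f_\om/\om$. Let $\Pi$ be the orthogonal projector onto $\ker D+\ker\Db$.

We write $(\cdot,\cdot)$ for the fiberwise pairing of $H^*$ with $H$, and $\lan\cdot,\cdot\ran$ for its integral over $C$. The transposes of $D$ and $\Db$ are $-D$ and $-\Db$. Hence
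$$Q^t=-Q,\qquad \Pi^t=\Pi,\qquad \tau_u^t=\tau_{-u}.$$
For $\ka>0$ and holomorphic $x$, the relation $\Db D^ix=-i\ka D^{i-1}x$ gives
\begin{equation}\label{landau-eq}
D^ix=(-\ka)^i\,i!\,Q^ix.
\end{equation}
The sections $D^ix$ are the eigensections of the Laplacian, so they span a dense subspace.

We will use the classical kernels of $\Pi$ and $Q$.

\begin{lem}\label{kernel-lem}
For $\ka\ne0$ one has
$$\Pi=|\ka|\int_\C e^{-|\ka||u|^2/2}\tau_u\,dm(u),\qquad Q=-\int_\C u^{-1}e^{-|\ka||u|^2/2}\tau_u\,dm(u).$$
In particular, for $\ka>0$ every holomorphic section satisfies $x=\ka\int_C\theta_{x(p)}\,dm(p)$.
\end{lem}

\begin{proof}
By transposition we may assume that $\ka>0$. Apply the right-hand sides to $f$. We get integrals over $p\in\C$ of the sections which are written as $\ka f(p)$ and $f(p)/(z-p)$ in the trivialization centered at $p$. The first of these is holomorphic. By the mean value property, its scalar product on $\C$ with a holomorphic section $x$ is the scalar product of $f(p)$ and $x(p)$. The second is orthogonal to all holomorphic sections, and $\Db$ takes it to the delta-function at $p$ times $f(p)$. These properties give the two formulas.
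\end{proof}

\subsection{Representation by lattice sums}

Let $H_0,\ldots,H_k$ be polystable bundles of slopes $\ell_0\ge\ldots\ge\ell_k$, where $\ell_0>0$, and set $\nu_i=\ell_{i-1}-\ell_i$. Let $B_i:H_{i-1}\to H_i$ be smooth bundle maps with $DB_i=0$, and let $X\in(H_0)_p$.

\begin{prop}\label{chain-prop}
Assume that $\ell_k<0$, and let $Y\in(H_k^*)_q$. Then
$$\lan\theta_Y,B_kQB_{k-1}\cdots QB_1\theta_X\ran=\sideset{}{^*}\sum_{u\in q-p+\La}I(u),$$
where
\begin{multline*}
I(u)=\ov u^{\,k-1}\int_{0\le s_1\le\ldots\le s_k\le1}\delta\Bigl(\ell_k+\sum\nu_is_i\Bigr)\exp\Bigl(\frac{|u|^2}2\bigl(\ell_k+\sum\nu_is_i^2\bigr)\Bigr)\\
\times\bigl(\tau_uY,(\tau_{s_ku}B_k)(p)\cdots(\tau_{s_1u}B_1)(p)X\bigr)\,ds.
\end{multline*}
The limit defining $\sum^*$ is uniform in $p$, $q$ and bounded $X$, $Y$.
\end{prop}

We take $p=0$, use the trivializations centered at $0$, and write $B_i=b_i(\ov z)e^{-\nu_i|z|^2}$. Treating $\ov z$ as an independent variable $t$, we define
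\begin{equation}\label{rec-eq}
F_0=X,\qquad F_i(z,t)=\int_0^tb_i(t')e^{-\nu_izt'}F_{i-1}(z,t')\,dt'.
\end{equation}
Setting $t=\ov z$, we get sections $F_i$ of $H_i$ over $\C$ such that $\Db F_i=B_iF_{i-1}$. Explicitly,
\begin{equation}\label{F-eq}
F_i(z)=\ov z^{\,i}\int_{0\le\si_1\le\ldots\le\si_i\le1}e^{-|z|^2\sum\nu_l\si_l}\,b_i(\si_i\ov z)\cdots b_1(\si_1\ov z)X\,d\si.
\end{equation}
By \eqref{b-eq}, the integrand is bounded, so the hermitian norm of $F_i(z)$ is $O(|z|^ie^{-\ell_i|z|^2/2})$. By Cauchy's estimates, the covariant derivatives of $F_i$ satisfy the same bound with $|z|^i$ replaced by a power of $1+|z|$.

We say that a function on $\C$ has {\it order $\ge i$} if its Fourier series on each circle about $0$ contains only the powers $(\ov z/|z|)^l$ with $l\ge i$. By \eqref{F-eq}, $F_i$ has order $\ge i$. For a rapidly decreasing section $F$ over $\C$, let $\Sigma F$ be the section on $C$ obtained by summing its $\La$-translates.

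\begin{lem}\label{iter-lem}
If $\ell_i>0$, then $QB_i\cdots QB_1\theta_X=\Sigma F_i$.
\end{lem}

\begin{proof}
We have $\Sigma F_0=\theta_X$ and $\Db\Sigma F_i=B_i\Sigma F_{i-1}$. It remains to see that, for $i\ge1$, the section $\Sigma F_i$ is orthogonal to every holomorphic section $x$. The scalar product unfolds to $\int_\C F_i\cdot\ov x\,e^{-\ell_i|z|^2}dm$. The integrand has order $\ge1$, so the integral is zero.
\end{proof}

Slope zero needs a separate argument. Sections of a flat unitary line bundle with monodromy $\rho$ are functions with $f(z+\la)=\rho(\la)f(z)$. In this case $\Sigma F(z)=\sum_\la\rho(\la)^{-1}F(z+\la)$.

\begin{lem}\label{sum-lem}
Let $T$ be a smooth function on $\C$ of polynomial growth, with mean zero on every circle about $0$. Assume that $T_0=\pa_{\ov z}^rT$ is a Schwartz function for some $r\ge1$. Then $\Sigma(e^{-\eps|z|^2}T)$ tends uniformly to $Q^r\Sigma T_0$ as $\eps\to0+$.
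\end{lem}

\begin{proof}
The Fourier coefficient of $\Sigma F$ at a frequency $\om$ is $\widehat F(\om)=\int_\C F(z)e^{z\ov\om-\ov z\om}dm$. For $F=e^{-\eps|z|^2}T$ it vanishes at $\om=0$, by the assumption on the means.

Take a closed disc about $0$ that contains no nonzero frequency. Since $\om^r\widehat T=\widehat T_0$, we can write $\widehat T=\beta_1+\beta_2$, where $\beta_1$ is a distribution supported in this disc and $\beta_2$ is a Schwartz function equal to $\om^{-r}\widehat T_0$ outside it. Now $\widehat F$ is the convolution of $\widehat T$ with $\eps^{-1}e^{-|\om|^2/\eps}$. At nonzero frequencies the contribution of $\beta_1$ is $O(e^{-c|\om|^2/\eps})$ for some $c>0$. The contribution of $\beta_2$ tends to $\beta_2$ in the Schwartz topology. So the Fourier coefficients converge in the $l^1$-norm to those of $Q^r\Sigma T_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain-prop}]
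Let $j$ be the first index with $\ell_j<0$. For $u\in q+\La$, apply the construction \eqref{rec-eq}, centered at $u$, to $Y$ and the maps $-B_k^t,\ldots,-B_{j+1}^t$. This gives a section $F^u$ of $H_j^*$ over $\C$. Set $g^u=B_j^tF^u$. The $g^u$ have Gaussian decay and are the $\La$-translates of one another. By Lemma \ref{iter-lem} and the relation $Q^t=-Q$, the number we want is
\begin{equation}\label{half-eq}
\lan\Sigma g^q,QB_{j-1}\cdots QB_1\theta_X\ran.
\end{equation}

{\it Step 1.} We claim that \eqref{half-eq} equals $\sum^*_u\int_\C(g^u,F_{j-1})\,dm$. If $\ell_{j-1}>0$, this follows from Lemma \ref{iter-lem} by unfolding, and the series converges absolutely.

Otherwise $\ell_{j-r-1}>0=\ell_{j-r}=\ldots=\ell_{j-1}$ for some $r\ge1$. The maps $B_i$ between bundles of slope zero are parallel, so they commute with $\Db$ and $Q$. Hence
$$f:=\Db^rF_{j-1}=B_{j-1}\cdots B_{j-r}F_{j-r-1}$$
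is a Schwartz section, and \eqref{half-eq} equals $\lan\Sigma g^q,Q^r\Sigma f\ran$.

Split $H_{j-1}$ into flat line bundles and consider one component, with monodromy $\rho$. Put $g(z)=g^q(z+q)$ and $(g\star\varphi)(v)=\int_\C g(z)\varphi(z+v)\,dm(z)$. The operator $g\star$ commutes with $\pa_{\ov z}$, $\Sigma$ and $Q$. So for $T=g\star F_{j-1}$ and $T_0=g\star f=\pa_{\ov z}^rT$ we have
$$\lan\Sigma g^q,Q^r\Sigma f\ran=(Q^r\Sigma T_0)(q),\qquad \int_\C g^{q+\la}F_{j-1}\,dm=\rho(\la)^{-1}T(q+\la).$$
Here $g$ is a Schwartz function of order $\ge0$, while $F_{j-1}$ has polynomial growth and order $\ge j-1\ge1$. For $|\zeta|=1$ we have $T(\zeta v)=\int g(\zeta z)F_{j-1}(\zeta(z+v))\,dm(z)$, so $T$ has mean zero on circles. The claim now follows from Lemma \ref{sum-lem}. All the estimates used are uniform in $p$, $q$ and bounded $X$, $Y$.

{\it Step 2.} We show that $\int_\C(g^u,F_{j-1})\,dm=I(u)$. The trivializations centered at $0$ and at $u$ differ by a holomorphic function of $z$, which commutes with integration in $t$. So $F^u$ can be computed in the trivialization centered at $0$. There the initial section of the recursion is $\exp(-\ell_k(z\ov u-|u|^2/2))\,\tau_uY$. We obtain
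$$(g^u,F_{j-1})(z)=e^{\ell_k|u|^2/2}\int e^{-z(\ell_k\ov u+\sum\nu_it_i)}\bigl(\tau_uY,b_k(t_k)\cdots b_1(t_1)X\bigr)\prod_{i\neq j}dt_i.$$
In this integral $t_j=\ov z$, the points $t_1,\ldots,t_{j-1}$ are ordered along the segment from $0$ to $\ov z$, and $t_{j+1},\ldots,t_k$ are ordered along the segment from $\ov z$ to $\ov u$.

Write $t_i=\si_i\ov z$ for $i\le j$ and $t_i=\si_i\ov z+(1-\si_i)\ov u$ for $i>j$, where
$$0\le\si_1\le\ldots\le\si_j=1\ge\si_{j+1}\ge\ldots\ge\si_k\ge0.$$
This produces the factor $\ov z^{\,j-1}(\ov u-\ov z)^{k-j}$. The exponential under the integral becomes $e^{-c|z|^2+c'z\ov u}$, where
$$c=\sum\nu_i\si_i\ge\nu_j>0,\qquad c'=-\ell_j+\sum_{i>j}\nu_i\si_i>0,\qquad c-c'=\ell_{j-1}+\sum_{i<j}\nu_i\si_i\ge0.$$
By \eqref{b-eq}, the rest of the integrand is an entire function $\beta(\ov z)$ of size at most $e^{c|z|^2/2+O(1+|z|)}$, uniformly in $\si$. So we may integrate over $z$ first, using the reproducing formula
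\begin{equation}\label{gauss-eq}
\int_\C e^{-c|z|^2+c'z\ov u}\beta(\ov z)\,dm(z)=c^{-1}\beta(c'\ov u/c).
\end{equation}
The result is
$$e^{\ell_k|u|^2/2}\,\ov u^{\,k-1}\int c^{-1}s^{j-1}(1-s)^{k-j}\bigl(\tau_uY,b_k(s_k\ov u)\cdots b_1(s_1\ov u)X\bigr)\prod_{i\ne j}d\si_i,$$
where $s=c'/c$, $s_i=\si_is$ for $i\le j$, and $s_i=1-\si_i(1-s)$ for $i>j$. Since $\ell_0>0$, we have $0<s<1$ for almost all $\si$.

If $s$ is allowed to run over $(0,1)$, the same formulas for the $s_i$ parametrize the simplex $0\le s_1\le\ldots\le s_k\le1$. The Jacobian is $s^{j-1}(1-s)^{k-j}$, and $\ell_k+\sum\nu_is_i=cs-c'$. So the last integral is the integral over the simplex against $\delta(\ell_k+\sum\nu_is_i)$. Expressing $b_i(s_i\ov u)$ through $\tau_{s_iu}B_i$ by \eqref{b-eq}, we get $I(u)$.
\end{proof}

\section{The $A_\infty$-algebra of a vector bundle}

\subsection{The homotopy and the sum over trees}\label{hpt-sec}

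Let $G$ be as in the Introduction, and let $\cA=\Omega^{0,*}(\mathcal End\,G)$. The operators $D$, $\Db$, $Q$ and $\Pi$ on the blocks always refer to the unitary connection $\nabla$. The differential of $\cA$ is $d=\Db+\alpha$, where $\alpha=[N,\cdot\,]$. The operator $\alpha$ is nilpotent and parallel, and $\alpha^t=-\alpha$.

Let $Z=\bigoplus\End(V_\mu)$ be the finite-dimensional space of parallel sections. Choose, block by block, a complement $Z'$ to $\ker\alpha$ in $Z$. Its orthogonal $Z'^\perp\subset Z$ for the trace form is a complement to $\alpha(Z)$. Let $h:Z\to Z$ be zero on $Z'^\perp$ and inverse to $\alpha:Z'\to\alpha(Z)$. Then $h^t=-h$. We extend $h$ as $h\Pi$ to the blocks of slope zero, and by zero to the other blocks. Our homotopy $\cA^1\to\cA^0$ is the finite sum
$$Q_N=Q'+h,\qquad Q'=\sum_{l\ge0}(-\alpha)^lQ^{l+1}.$$
It satisfies $Q_N^t=-Q_N$, and it equals $Q$ when $N=0$.

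The operator $Q_N$ is a right inverse of $d$ in positive slope and a left inverse in negative slope. In slope zero it is inverse to $d$ on the nonzero frequencies and equals $h$ on $Z$. Hence $\operatorname{id}-dQ_N-Q_Nd$ is a projector onto
$$E=E^0\oplus E^1\simeq\Ext^*(G,G),\qquad E^0=\ker d,\quad E^1=\ker Q_N\subset\ker D.$$
In slope zero all elements of $E$ are parallel. In positive slope $d=\Db(1+\alpha Q)$, so $E^0=(1+\alpha Q)^{-1}\ker\Db$. We have $\tau^N_u=e^{\ov u\alpha}\tau_u$, so Lemma \ref{iter-lem} with $B_i=-\alpha$ gives
\begin{equation}\label{thetaN-eq}
\theta_X^N=\sum_{l\ge0}(-\alpha Q)^l\theta_X.
\end{equation}
By Lemma \ref{kernel-lem}, these sections span $E^0$ in positive slope.

The products on $E$ are defined by the formula of \cite{Merk} and \cite{KS}, with the signs of \cite{P-EK}. Thus $m_n=-\sum_T\eps(T)m_T$, where $T$ is a planar binary rooted tree with $n$ leaves. The operation $m_T$ uses the product of $\cA$ at the vertices, $Q_N$ on the inner edges, and the projector at the root. Suppose that the left and right branches at a vertex have $k$ and $l$ leaves, and that the inputs on the left have total degree $\delta$. Then this vertex contributes $(-1)^{k+(l-1)\delta}$ to $\eps(T)$.

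The following reduction extends the one in \cite[Sec.\ 2.3]{P-ell}.

\begin{lem}\label{tree-lem}
Suppose that exactly two of $a_0,\ldots,a_n\in E$ have degree $0$, the first being $x$ and the second $y$. Write the cyclically ordered sequence of the $a_i$ as $x,\eta_1,\ldots,\eta_a,y,\eta'_b,\ldots,\eta'_1$. Then
$$\lan m_n(a_0,\ldots,a_{n-1}),a_n\ran=(-1)^{\binom n2+1}\sum\lan y,B_{n-1}Q_NB_{n-2}\cdots Q_NB_1x\ran,$$
where $(B_1,\ldots,B_{n-1})$ runs over the shuffles of the right multiplications by $\eta_1,\ldots,\eta_a$ with the left multiplications by $\eta'_1,\ldots,\eta'_b$.
\end{lem}

\begin{proof}
Since $d$ and $Q_N$ are skew, the projector at the root can be dropped when we pair with $a_n$. A branch with at least two leaves, all of degree $1$, gives zero. So a contributing branch with just one leaf of degree $0$ is a {\it stem}: the other leaves are attached to that leaf one at a time. Attaching the $i$th of them, on either side, contributes $(-1)^i$. A stem with $l$ leaves of degree $1$ therefore has the sign $(-1)^{\binom{l+1}2}$. If $y=a_n$, then $T$ is a stem with $l=n-1$, and the formula follows.

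Otherwise, the product at the vertex where the stems of $x$ and $y$ meet has degree $0$. It is killed by the homotopy, so this vertex must be the last one. Let the two stems have $n_1$ and $n_2$ leaves of degree $1$, so that $n_1+n_2=n-2$. The exponent of $\eps(T)$ is
$$\binom{n_1+1}2+\binom{n_2+1}2+n_1+1+n_1n_2\equiv\binom n2+n_2\pmod 2.$$
Transposing the operators on the stem of $y$ gives the factor $(-1)^{n_2}$. The tree then yields one shuffle, in which $B_{n_1+1}$ is the multiplication by $a_n$. Each shuffle occurs once.
\end{proof}

Exchanging the roles of $x$ and $y$ transposes $n-2$ copies of $Q_N$. So, as in \cite{P-hi}, we get
\begin{equation}\label{cyc-eq}
\lan m_n(a_0,\ldots,a_{n-1}),a_n\ran=(-1)^{n(\deg a_0+1)}\lan m_n(a_1,\ldots,a_n),a_0\ran.
\end{equation}

\subsection{Evaluation of the products}

In the notation of Lemma \ref{tree-lem}, with $x=a_0$ and $y=a_r$, we set
\begin{equation}\label{R-eq}
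R=\sum\lan y,B_{n-1}hB_{n-2}\cdots hB_1x\ran,
\end{equation}
where the sum is over the same shuffles. A term can be nonzero only if all the intermediate blocks have slope zero. It is then a matrix expression in $Z$, built from $h$, the parallel inputs, and the components $\Pi(B_1x)$ and $\Pi(B_{n-1}^ty)$ of the Serre pairing.

\begin{proof}[Proof of Theorem A]
Substitute $Q_N=Q'+h$ in Lemma \ref{tree-lem}. Since $DB_i=0$, the map $B_i$ takes parallel sections to $\ker D=\ker Q$. Hence $Q'B_ih=0$ and, by transposition, $hB_iQ'=0$. So the sum equals $R+\Phi$, where
$$\Phi=\sum\lan y,B_{n-1}Q'\cdots Q'B_1x\ran.$$
For the same reason $\Phi=0$ if $x$ or $y$ has slope zero.

Now let $x=\theta^N_X$ and $y=\theta^N_Y$, and suppose first that $N=0$. Apply Proposition \ref{chain-prop} to each shuffle. Here $k=n-1$, $\ell_0=\ka_0$, $\ell_k=-\ka_r$, and the $\nu$'s are the numbers $-\ka_i$ with $i\ne0,r$. The delta-function becomes $\delta(\sum\ka_is_i)$, and the exponential becomes $e^{-S(s)|u|^2}$. The pairing becomes $\tr(A_0\cdots A_n)$, which does not depend on the shuffle. The simplices attached to the shuffles triangulate the product
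$$\{0\le s_1\le\ldots\le s_{r-1}\le1\}\times\{0\le s_n\le\ldots\le s_{r+1}\le1\}.$$
So the integrals add up to the integral over $\Delta$.

For general $N$, expand $Q'$, and use \eqref{thetaN-eq} together with $(\alpha Q)^t=\alpha Q$. Each term of $\Phi$ becomes a finite sum of pairings as in Proposition \ref{chain-prop}. They are obtained by inserting any number of copies of $-\alpha$ before, between and after the $B_i$. These extra maps are parallel and have $\nu=0$. Integrating over the positions of $l$ of them in a gap of length $t$ gives $(-t\ov u\alpha)^l/l!$, so the gap contributes $e^{-t\ov u\alpha}$. The total effect is to conjugate $\tau_{s_iu}B_i$ by $e^{s_i\ov u\alpha}$, and to replace $\tau_uY$ by $e^{\ov u\alpha}\tau_uY$. This is exactly the replacement of $\tau$ by $\tau^N$.
\end{proof}

\begin{rem}
By Lemma \ref{kernel-lem}, the classes of slope $-\nu<0$ are also spanned by Poincar\'e series. For such a series the function $b$ of \eqref{b-eq} is $b(t)=\sum_ve^{\nu(tv-|v|^2/2)}\tau_vX'$, with $v$ running over a coset of $\La$. With these inputs the terms quadratic in $s$ cancel from the exponent in Theorem A. Each integral over $\Delta$ is then the integral of a polynomial times the exponential of a linear function. So the series can be written as an iterated lattice sum of elementary functions.
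\end{rem}

\subsection{The case of two slopes}

We use the notation of Corollary B. From $D\eta=0$ we get $D\tau_v\eta=-\ka\ov v\,\tau_v\eta$. Since $\Db x=0$, it follows that
$$\frac d{dt}(x\,\tau_{tv}\eta)=(-\ka t|v|^2+\ov v\Db)(x\,\tau_{tv}\eta).$$
Therefore
\begin{equation}\label{shift-eq}
(x\,\tau_v\eta)_\om=e^{-\ka|v|^2/2+\ov v\om}(x\eta)_\om,
\end{equation}
and the same identity holds for $y$ and $\eta'$. Set $\chi_\la(z)=e^{\la\ov z-z\ov\la}$. For $\la\in\La$ this is a function on $C$ of frequency $\la$.

\begin{lem}\label{per-lem}
For $v\in M\La$ one has $\gamma(\om+\ka v)=e^{\ov vw-v\ov w}\gamma(\om)$.
\end{lem}

\begin{proof}
Let $U$ be one of the four stable bundles. The operator $\tau_v$ is a smooth automorphism of $U$, and $[\Db,\tau_v]=-\mu(U)v\,\tau_v$ with $\mu(U)v\in\La$. As $U$ is simple, $\tau_v=\rho_U\chi_{-\mu(U)v}$ for a constant $\rho_U$. Thus
$$\tau_v\eta=\frac{\rho_W}{\rho_{V'}}\chi_{\ka v}\eta,\qquad \tau_{-v}\eta'=\frac{\rho_V}{\rho_{W'}}\chi_{-\ka v}\eta'.$$
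Pair \eqref{shift-eq} with its analogue for $(y,\eta',-v,-\om)$. This gives
$$\frac{\rho_V\rho_W}{\rho_{V'}\rho_{W'}}\lan(x\eta)_{\om-\ka v},y\eta'\ran=e^{-\ka|v|^2+2\ov v\om}\lan(x\eta)_\om,y\eta'\ran.$$
The action of $\tau_v$ on eigensections shows that $\rho_V/\rho_{V'}=e^{\ov v\om-v\ov\om}$ and $\rho_W/\rho_{W'}=e^{\ov vw-v\ov w}$. Hence $e^{\ov vw-v\ov w}\gamma(\om-\ka v)=\gamma(\om)$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Write $x$ and $y$ as integrals of Poincar\'e series by Lemma \ref{kernel-lem}, and apply Theorem A, using the uniformity in Proposition \ref{chain-prop}. If $\eta$ has abscissa $s$, then $\eta'$ has abscissa $1-s$, and $S=\ka s(1-s)$. We integrate over the positions of the $\xi$'s. The left-hand side, multiplied by $(-1)^{\binom n2+1}a!b!c!d!$, is then the limit as $\eps\to0+$ of
$$\ka\int_0^1s^{b+d}(1-s)^{a+c}\int_\C\ov u^{\,n-2}e^{-\ka(s(1-s)+\eps)|u|^2}\bigl\lan x\,\tau_{su}\eta,\tau_u(y\,\tau_{-su}\eta')\bigr\ran\,dm(u)\,ds.$$
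By \eqref{shift-eq}, the pairing under the integral equals
$$\sum_{\om\in\Omega}\gamma(\om)\exp\bigl(-|\om|^2/\ka-\ka s^2|u|^2+(2s-1)\ov u\om+u\ov\om\bigr).$$
By Lemma \ref{per-lem}, $\gamma$ is bounded, so the terms are $O(e^{-|\om-\ka su|^2/\ka})$. We may therefore integrate term by term, using \eqref{gauss-eq}. We get
$$\ka^{2-n}\int_0^1\frac{s^{b+d}(1-s)^{a+c}}{(s+\eps)^{n-1}}\,\vartheta\Bigl(\frac{1-s+\eps}{s+\eps}\Bigr)ds,\qquad
\vartheta(t)=\sum_{\om\in\Omega}\gamma(\om)\,\ov\om^{\,n-2}e^{-t|\om|^2/\ka}.$$
Since $n>2$, the function $\vartheta$ decays exponentially as $t\to\infty$. By Lemma \ref{per-lem} and Poisson summation, it also decays exponentially in $1/t$ as $t\to0$. So the integrand is uniformly bounded. Passing to the limit and substituting $t=(1-s)/s$, we obtain $\ka^{2-n}\int_0^\infty t^{a+c}\vartheta(t)\,dt$.

The Mellin transform $\int_0^\infty t^{\si-1}\vartheta(t)\,dt$ is entire in $\si$. For large $\si$ it equals
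$$\Gamma(\si)\ka^\si\sum_{\om\ne0}\gamma(\om)\,\ov\om^{\,n-2}|\om|^{-2\si}.$$
Split this sum into cosets of $\La'$, which has covolume $\pi\ka^2M^2$, and apply Lemma \ref{per-lem}. Continuing to $\si=a+c+1$ gives the assertion.
\end{proof}

\subsection{Action of autoequivalences}

The Hodge-theoretic products are defined in the same way for sums of shifted polystable bundles, and the shifts affect only the signs. We call a functor {\it strict} on such an object $G$ if it takes $G$ to an object of the same kind and its action on $\Ext^*(G,G)$ commutes with all the $m_n$. Isomorphisms of polystable bundles are parallel, so this property depends only on the isomorphism class of the functor.

Let $\mathcal S:D^b(C)\to D^b(\widehat C)$ be Mukai's equivalence \cite{Mukai}, defined by the Poincar\'e bundle $\mathcal P$.

\begin{prop}\label{FM-prop}
Let $G=\bigoplus V_\mu$ be a sum of polystable bundles of nonzero slopes. Then $\mathcal S$ is strict on $G$.
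\end{prop}

We realize $\mathcal S$ as the Nahm transform (cf.\ \cite{GHPT}). Let $w$ be the coordinate on $\widehat C=\C/\La$. A section of $V_\mu\otimes\mathcal P$ is a family $f(\cdot,w)$ of sections of $V_\mu$ such that $f(\cdot,w+\la)=\chi_{-\la}f(\cdot,w)$. Along $C$ the connection has the components $\nabla_z-\ov w$ and $\nabla_{\ov z}+w$, which we again denote by $D$ and $\Db$. The operators $\tau_u$, $\Pi$ and $Q$ act on each fiber $C\times\{w\}$. Set
$$D'=\pa_w-D/\mu,\qquad \Db'=\pa_{\ov w}-\Db/\mu.$$
These operators commute with $D$ and $\Db$, hence with $\Pi$ and $Q$, and $[D',\Db']=-1/\mu$. On the bundle $\widehat V_\mu=\im\Pi$ over $\widehat C$ they coincide with $\Pi\pa_w$ and $\Pi\pa_{\ov w}$. So they form its projectively flat unitary connection. We have $\mathcal S(V_\mu)=\widehat V_\mu$ for $\mu>0$, and $\mathcal S(V_\mu)=\widehat V_\mu[-1]$ for $\mu<0$.

\begin{lem}\label{trace-lem}
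Let $g$ be a smooth section of a block, and let $\eta_1,\ldots,\eta_r$ be sections of blocks with $D\eta_i=0$. Let $T$ be a fiberwise operator on $V_\mu\otimes\mathcal P$ obtained by composing, in some order, the multiplications by $g,\eta_1,\ldots,\eta_r$, at least one copy of $\Pi$, and $l$ copies of $Q$. If $l>0$ or $g\in\im D$, then $\int_{\widehat C}\Tr T\,dm(w)=0$.
\end{lem}

\begin{proof}
By cyclicity of the trace we may assume that the rightmost factor is $\Pi$. Express all the other copies of $\Pi$ and $Q$ by Lemma \ref{kernel-lem}, and move the translations to the right using \eqref{heis-eq}. We obtain
$$T=\int f_{\mathbf u}\,\tau_v\Pi\,d\si(\mathbf u,v),\qquad \mathbf u=(u_0,\ldots,u_r).$$
Here $f_{\mathbf u}$ is the product of $\tau_{u_0}g$ and the $\tau_{u_i}\eta_i$ in the given order, and $\si$ is a finite complex measure independent of $w$. Each $Q$ contributes one factor $u^{-1}$, and all the other scalar factors are invariant under simultaneous rotation. Hence, for bounded continuous $\varphi$ and $|\zeta|=1$,
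\begin{equation}\label{weight-eq}
\int\varphi(\zeta\mathbf u,\zeta v)\,d\si=\zeta^l\int\varphi(\mathbf u,v)\,d\si.
\end{equation}

We have $\tau_v\Pi=\int k(u)\tau_u\,dm(u)$, where $k$ is a Gaussian with $k(0)=|\mu|e^{-|\mu||v|^2/2}$. Therefore
$$\Tr(f_{\mathbf u}\tau_v\Pi)=\sum_{\la\in\La}k(\la)\int_C\tr(f_{\mathbf u}\tau_\la)\,dm.$$
The holonomy $\tau_\la$ depends on $w$ through the factor $e^{\ov\la w-\la\ov w}$, so only $\la=0$ survives the integration over $\widehat C$. Thus
$$\int_{\widehat C}\Tr T\,dm=|\mu|\int e^{-|\mu||v|^2/2}\,\Theta(\mathbf u)\,d\si,\qquad \Theta(\mathbf u)=\int_C\tr f_{\mathbf u}\,dm.$$

Apply $\tau_{-u_0}$ to $f_{\mathbf u}$. Up to a rotation-invariant factor, $\Theta(\mathbf u)$ is then the integrated trace of the product of $g$ and the $\tau_{u_i-u_0}\eta_i$. By \eqref{b-eq}, applied at each point of $C$, $\Theta(\zeta\mathbf u)$ is a power series in $\ov\zeta$. Its constant term is proportional to the pairing of $g$ with a product of the $\eta_i$, and this is zero if $g\in\im D$. So under either hypothesis $\zeta^{-l}\Theta(\zeta\mathbf u)$ has mean zero on the unit circle. The assertion now follows from \eqref{weight-eq}.
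\end{proof}

\begin{proof}[Proof of Proposition \ref{FM-prop}]
Let $\widehat\cA$ be the Dolbeault dg-algebra of $\mathcal S(G)$, with Hodge homotopy $\widehat Q$ and harmonic projector $\widehat\Pi$.

{\it Step 1: an $A_\infty$-morphism.} The differential of $\Omega^{0,*}(C\times\widehat C,V_\mu\otimes\mathcal P)$ is $\Db\varepsilon+\Db'd\ov w$, where $\varepsilon$ is exterior multiplication by $d\ov z+d\ov w/\mu$. Let $\iota$ be the contraction with $\pa_{\ov z}$, and set $\mathsf K=Q\iota$. The anticommutator of $\mathsf K$ with the differential is $\Db Q\,\varepsilon\iota+Q\Db\,\iota\varepsilon=1-\mathsf P$, where $\mathsf P=\Pi\iota\varepsilon$ for $\mu>0$ and $\mathsf P=\Pi\varepsilon\iota$ for $\mu<0$. The image of $\mathsf P$ is the Dolbeault complex of $\mathcal S(V_\mu)$. We have $\mathsf K^2=\mathsf{KP}=\mathsf{PK}=0$, and both $\mathsf K$ and $\mathsf P$ are linear over $\Omega^{0,*}(\widehat C)$.

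Transferring the action of $\cA$ along this contraction gives an $A_\infty$-morphism
$$\phi:\cA\to\widehat\cA,\qquad \phi_n(a_1,\ldots,a_n)=\pm\mathsf Pa_1\mathsf Ka_2\cdots\mathsf Ka_n\mathsf P.$$
On cohomology it induces the isomorphism given by $\mathcal S$. For inputs lying in blocks, $\phi_n$ is a $0$-form or a $1$-form whose coefficient is a constant multiple of $\Pi a_1Qa_2\cdots Qa_n\Pi$.

Let $i:E\to\cA$ be the $A_\infty$-morphism given by the tree formula with $Q$ at the root. For $k\ge2$ the component $i_k$ takes values in $\im Q=\im D$, and it vanishes if all its inputs have degree $1$. Set $\psi=\phi\circ i$.

{\it Step 2: $\psi_1$ takes values in harmonic forms.} Let $a\in E$ lie in the block $\HOM(V_\mu,V_{\mu'})$. The form $\psi_1(a)$ is closed, so it is harmonic if it is a $0$-form. It is a $1$-form in two cases: when $\deg a=1$ and $\mu,\mu'$ have the same sign, and when $\deg a=0$ and $\mu<0<\mu'$. The covariant derivative of $\Pi a\Pi$ along $w$ is
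\begin{equation}\label{der-eq}
[D',\Pi a\Pi]=\Pi\bigl(a\circ D/\mu-D\circ a/\mu'\bigr)\Pi.
\end{equation}
We have $\Pi D=0$ in positive slope and $D\Pi=0$ in negative slope. Moreover, $a$ commutes with $D$ if $\deg a=1$. So \eqref{der-eq} vanishes in both cases. Thus $\psi_1$ is an isomorphism of $E$ onto the space of harmonic forms.

{\it Step 3: $\widehat\Pi\psi_n=\widehat Q\psi_n=0$ for $n\ge2$.} Let $\Psi=\psi_n(a_1,\ldots,a_n)$. Take $a_0\in E$ in the block dual to that of $a_1\cdots a_n$, with $\deg a_0+\deg\Psi=1$. Then exactly one of $a_0,\ldots,a_n$ has degree $0$. We claim that
\begin{equation}\label{test-eq}
\int_{\widehat C}\Tr(\Pi Q^ka_0Q^l\Pi\cdot\Psi)\,dm=0\quad\text{for all }k,l\ge0.
\end{equation}
If $\deg a_0=0$, then $\Psi=\pm\phi_n(a_1,\ldots,a_n)$, and Lemma \ref{trace-lem} applies with $g=a_0$. Otherwise, consider a nonzero term of $\Psi$. It is a value of some $\phi_r$ in which one argument $g=i_{n-r+1}(\ldots)$ involves the input of degree $0$, and the other arguments are inputs of degree $1$. If $r\ge2$, the term contains a fiberwise $Q$. If $r=1$, then $g\in\im D$. In both cases Lemma \ref{trace-lem} applies, and \eqref{test-eq} follows.

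Suppose that $\Psi$ is a $0$-form. By \eqref{test-eq} with $k=l=0$ and by Step 2, it pairs to zero with all harmonic forms. So $\widehat\Pi\Psi=0$, while $\widehat Q\Psi=0$ trivially.

Suppose that $\Psi$ is a $1$-form. We show that $\Psi=0$. The form degree of $\Psi$ is $1-n$ plus the sum of the form degrees of the $\psi_1(a_j)$. So all the $\psi_1(a_j)$ are $1$-forms, and they lie in blocks of slope $\le0$. If all these slopes are zero, then the $a_j$ are parallel of degree $1$, and $\Psi$ is a multiple of $\Pi Q^{n-1}\Pi a_1\cdots a_n=0$.

Otherwise the block dual to that of $\Psi$ has positive slope. By Sec.\ \ref{basic-sec}, the iterated $D'$-derivatives of its holomorphic sections $\psi_1(a_0)$ span a dense subspace. As in \eqref{der-eq}, these derivatives are linear combinations of the operators $\Pi D^k\circ a_0\circ D^l\Pi$. By \eqref{landau-eq} and its transpose, each such operator is a multiple (possibly zero) of $\Pi Q^ka_0Q^l\Pi$. Hence $\Psi=0$ by \eqref{test-eq}.

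{\it Step 4: conclusion.} We pass to the bar constructions. Write $b_n$ for the products of $E$, and $\widehat b_1$, $\widehat b_2$ for those of $\widehat\cA$. Normalize the sign of $\widehat Q$ so that $\widehat b_1\widehat Q+\widehat Q\widehat b_1=1-\widehat\Pi$. For $n\ge2$ the morphism $\psi$ satisfies
$$\widehat b_1\psi_n+\sum_{k+l=n}\widehat b_2(\psi_k\otimes\psi_l)=\sum_{j+k+l=n}\psi_{j+1+l}(1^{\otimes j}\otimes b_k\otimes1^{\otimes l}).$$
Apply $\widehat Q$ and $\widehat\Pi$ to this equation. By Steps 2 and 3 we get
$$\psi_n=-\widehat Q\sum_{k+l=n}\widehat b_2(\psi_k\otimes\psi_l),\qquad \psi_1b_n=\widehat\Pi\sum_{k+l=n}\widehat b_2(\psi_k\otimes\psi_l).$$
These are the recursions that produce the tree formula for $\widehat\cA$. So $\psi_1$ carries the products of $E$ to the Hodge-theoretic products of $\mathcal S(G)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Shifts of stable sheaves are exactly the simple objects of $D^b(C)$, so they are preserved by autoequivalences. We first show that $F$ is strict on $G$ whenever both $G$ and $F(G)$ are sums of shifted stable bundles.

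Consider tensoring with a stable bundle, and pull-back by a nonconstant map of elliptic curves. Both induce maps of Dolbeault algebras that preserve the kernels and images of $D$ and $\Db$. Hence they are strict. They are also injective on $\Ext^*$.

By Orlov's theorem, $F$ is a Fourier-Mukai functor. Up to a shift, its kernel is either a line bundle on the graph of an automorphism, or a vector bundle $\mathcal K$ which is a universal family of stable bundles of some rank and degree (see \cite[ch.\ 5 and 9]{Huy}). The first case is covered by the previous paragraph.

In the second case, let $U$ be a member of the family. The bundle $U\otimes\mathcal P$ on $C\times\widehat C$ is classified by a nonconstant map $\pi:\widehat C\to C$. So $(\operatorname{id}\times\pi)^*\mathcal K\simeq(U\boxtimes L)\otimes\mathcal P$ for a line bundle $L$, and by base change
$$\pi^*F(-)\simeq L\otimes\mathcal S(U\otimes-).$$
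Since $F(G)$ has no torsion summand, $U\otimes G$ has no summand of slope zero. By Proposition \ref{FM-prop}, $\pi^*F$ is strict on $G$. As $\pi^*$ is strict and injective on $\Ext^*$, the functor $F$ is strict on $G$ as well.

Now take any finite collection of shifted stable sheaves. Tensoring with a line bundle of large degree and applying $\mathcal S$, we get an autoequivalence that carries all of them to shifted bundles. Define the products by transporting the Hodge-theoretic ones along any autoequivalence with this property. Two choices differ by an autoequivalence of the kind just considered, so they give the same products. Each $A_\infty$-identity involves only finitely many objects, so it holds. Invariance under all autoequivalences and uniqueness follow from the construction.
\end{proof}

\end{document}
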